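\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{defx}{Definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ka}{K\"ahler}

\title{Recurrence Criteria for Vaisman Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

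\begin{document}

\begin{abstract}
By a theorem of Istrati, a compact complex manifold with a strict LCK metric is of Vaisman type if some non-zero holomorphic vector field $\xi$ lies, together with $J\xi$, in the Lie algebra of a compact torus of biholomorphisms. We show that the torus need not be assumed. It suffices that the recurrent points of $\xi$ and those of $J\xi$ be Zariski dense, and that the Lee form have non-zero mean along a single orbit. It also suffices that some Lee form take constant values, not both zero, on $\xi$ and $J\xi$. As applications of the method, we obtain an LCK metric with positive potential from any holomorphic vector field on which a Lee form has no zero, and an elliptic curve from any orbit along which the Lee form has non-zero mean.
\end{abstract}
\maketitle

\section*{Introduction}

Let $(M,J)$ be a compact connected complex manifold of dimension $n\geq 2$. A Hermitian form $\Omega$ on $M$ is \textit{locally conformally \Ka} (LCK) when $d\Omega=\theta\wedge\Omega$ with $\theta$ closed. One calls $\theta$ the Lee form and $\tau=[\theta]\in H^1(M,\RR)$ a \textit{Lee class}. We consider only strict metrics, so $\tau\neq0$ throughout. The metric is \textit{Vaisman} if $\theta$ is parallel, it has a \textit{positive potential} if $\Omega=d_\theta d^c_\theta v$ with $v>0$, and it is \textit{exact} if $\Omega$ is $d_\theta$-exact. Here $d_\theta=d-\theta\wedge\cdot$ and $d^c_\theta=d^c-J\theta\wedge\cdot$. Each of these conditions implies the next one.

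The Lee field $B=\theta^\sharp$ and the anti-Lee field $JB$ of a Vaisman metric are holomorphic and Killing, and several results recover special metrics from such symmetries. Kamishima and Ornea \cite{ko} showed that an LCK conformal class contains a Vaisman metric if it is preserved by a complex one-parameter group which is not isometric on the \Ka\ cover. Ornea and Verbitsky \cite{ov12,ov13,ov19} obtained a positive potential from a holomorphic circle action, or a holomorphic conformal flow, with the same property. The result closest to ours is the main theorem of Istrati \cite{is}: \textit{if $(M,J)$ has an LCK metric and $\Aut(M,J)$ contains a compact torus whose Lie algebra $\mathfrak t$ satisfies $\mathfrak t\cap J\mathfrak t\neq0$, then $(M,J)$ has a Vaisman metric.} Criteria for the case where the vector field is already the Lee field of a metric can be found in \cite{mmo,is}; see also \cite{mmp}.

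In the first three results the flow is contained in a compact group from the start, and the proofs begin by averaging over it. Our aim is to replace this hypothesis by a condition on orbits, with no invariant metric and no bound on the derivatives of the flow. Let $\xi$ be a real holomorphic vector field on $M$, with flow $\Phi_t$.

\begin{defx}
\begin{enumerate}
\item A point $x$ is \textit{recurrent} for $\xi$ if $\Phi_{s_k}(x)\to x$ for some sequence with $|s_k|\to\infty$.
\item A point $x$ is \textit{vertical} for $\xi$, with respect to $\tau=[\theta]$, if
\[
\frac1t\int_0^t\theta(\xi)(\Phi_s(x))\,ds
\]
does not tend to $0$ as $|t|\to\infty$. The field $\xi$ is \textit{vertical} if it has at least one vertical point.
\end{enumerate}
\end{defx}

Verticality does not depend on the choice of $\theta\in\tau$, and for circle actions it is the notion used in \cite{is}. A subset is \textit{Zariski dense} if it lies in no proper closed analytic subset. Our main result is the following.

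\begin{thmx}\label{thA}
Let $\tau$ be a Lee class on $(M,J)$ and let $\xi\neq0$ be a real holomorphic vector field. The following are equivalent:
\begin{enumerate}
\item there is a Vaisman metric with Lee class $\tau$ whose Lee and anti-Lee fields span $\RR\xi+\RR J\xi$;
\item each of $\xi$, $J\xi$ has a Zariski dense set of recurrent points, and one of them is vertical;
\item for some $\theta\in\tau$, the functions $\theta(\xi)$ and $\theta(J\xi)$ are constant and not both zero.
\end{enumerate}
\end{thmx}

Under Istrati's hypothesis, any $0\neq\xi\in\mathfrak t\cap J\mathfrak t$ satisfies (2) and (3), with all points recurrent. By Poincar\'e's theorem, the recurrence in (2) already holds if $\xi$ and $J\xi$ preserve volume forms, or just probability measures with Zariski dense supports. It also holds if each of them has a Zariski dense family of periodic orbits. Condition (3) says that in the Kamishima--Ornea criterion the flow has to preserve only a Lee form, and not a conformal class.

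The point is that the compact torus exists automatically. This is true even for a single real flow.

\begin{thmx}\label{thB}
Let $\xi$ be a real holomorphic vector field, vertical with respect to a Lee class $\tau$. The following are equivalent:
\begin{enumerate}[\rm (i)]
\item the recurrent points of $\xi$ are Zariski dense;
\item the flow of $\xi$ is contained in a compact torus of $\Aut(M,J)$;
\item $\theta(\xi)$ is constant for some $\theta\in\tau$.
\end{enumerate}
\end{thmx}

We deduce it from a statement about one orbit, which has no density hypothesis.

\begin{thmx}\label{thC}
Let $x\in M$ be recurrent for a real holomorphic vector field $\xi$, and vertical with respect to a Lee class. Let $Y_x$ be the Zariski closure of its orbit. Then the flow of $\xi$ on $Y_x$ is contained in a compact torus of $\Aut(Y_x)$, and all points of $Y_x$ are vertical.
\end{thmx}

There are two further consequences. The first removes the compact group from the Ornea--Verbitsky criterion, and the second produces a closed complex orbit. Neither assumes any recurrence.

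\begin{thmx}\label{thD}
Let $\theta$ be the Lee form of an LCK metric on $(M,J)$. If $\theta(\xi)$ has no zero for some real holomorphic vector field $\xi$, then $\theta$ is the Lee form of an LCK metric with positive potential.
\end{thmx}

\begin{corx}\label{corE}
If a real holomorphic vector field is vertical with respect to a Lee class $\tau$, then some orbit of its complex flow is an elliptic curve on which $\tau$ is non-zero.
\end{corx}

None of the hypotheses in condition (2) of Theorem~\ref{thA} can be omitted (Section~\ref{secEx}). In particular, the Inoue surfaces $S^+$ show that verticality is needed. We do not know whether they are the only exceptions. For volume preserving fields we prove that an exception cannot carry any exact LCK metric (Proposition~\ref{exact}).

Theorem~\ref{thB} is modelled on Furstenberg's proof of the Borel density theorem \cite{fu}, in which a divergent sequence of projective maps converges away from a linear subspace. Biliotti and Ghigi \cite{bg} extended that argument to manifolds of Fujiki class, using the compactness of the components of the cycle space, which is not available here. Instead, we bound the pulled-back \Ka\ forms by $dd^c$ of bounded functions. To do so we adapt the integration along the conjugate flow used in \cite{ov12} and, in the form of a second order differential equation, in \cite{is}. This gives limit maps outside a closed set, and Siu's theorem confines this set to a proper analytic subset.

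\section{LCK metrics and holomorphic flows}

Fix a Lee class $\tau$ and a form $\theta\in\tau$. After a conformal change, $\theta$ is the Lee form of an LCK metric $\Omega$. On the minimal cover $\hat M\to M$ where $\theta$ is exact, write $\theta=-d\log\psi$ with $\psi>0$. Then $\omega=\psi\Omega$ is \Ka. A function or form $\beta$ on $\hat M$ is \textit{automorphic} if $\beta/\psi$ descends to $M$. Thus LCK metrics with Lee form $\theta$ correspond to automorphic \Ka\ forms, and positive potentials correspond to smooth, positive, automorphic, strictly plurisubharmonic (psh) functions. We use $d^c=i(\bar\partial-\partial)$. The letters $c,C$ denote positive constants which may change from line to line.

Let $\xi\neq 0$ be real holomorphic. For $z=t+is\in\CC$, let $\Phi_z$ be the time one flow of $t\xi+sJ\xi$. This is a holomorphic action of $\CC$. It lifts to $\hat M$, where it commutes with the deck group. We write $\beta_z=\Phi_z^*\beta$, so that
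\begin{equation}\label{cocycle}
\log\frac{\psi_t}{\psi}=-\int_0^t\theta(\xi)\circ\Phi_s\,ds,\qquad t\in\RR.
\end{equation}
``Invariant'' will mean invariant under all the $\Phi_z$.

\begin{lemma}\label{ode}
Let $\varepsilon>0$ and $\alpha(s)=\varepsilon^{-1}\sinh(\varepsilon s)$. The automorphic \Ka\ form $\omega$ can be chosen so that, with $f=\omega(\xi,J\xi)$ and for all $t\geq0$,
\begin{equation}\label{main}
dd^c\int_0^t\alpha(s)f_{t-s}\,ds+C\e^{\varepsilon t}\omega\ \geq\ \omega_t+c\int_0^t\alpha(s)\,\omega_{t-s}\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Every \Ka\ form $\omega'$ satisfies
\begin{equation}\label{laplace}
\LL_\xi^2\omega'+\LL_{J\xi}^2\omega'=dd^c\big(\omega'(\xi,J\xi)\big).
\end{equation}
Indeed, where $\xi\neq0$ we can take holomorphic coordinates with $\xi=\partial_{x_1}$, $J\xi=\partial_{y_1}$, and write $\omega'=dd^c\phi$. Then $\omega'(\xi,J\xi)=(\partial_{x_1}^2+\partial_{y_1}^2)\phi$. This gives \eqref{laplace} on a dense set, hence everywhere.

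Take any automorphic \Ka\ form $\omega'$, put $\delta=\varepsilon/2$ and $\ell=\pi/(2\delta)$, and set
\[
\omega=\int_{-\ell}^{\ell}\cos(\delta s)\,\omega'_{is}\,ds .
\]
This is an automorphic \Ka\ form. Two integrations by parts give
\[
\LL_{J\xi}^2\omega=\delta(\omega'_{i\ell}+\omega'_{-i\ell})-\delta^2\omega\geq-\delta^2\omega .
\]
By \eqref{laplace}, we get $dd^cf_t\geq\frac{d^2}{dt^2}\omega_t-\delta^2\omega_t$ for all real $t$. As $\alpha(0)=0$, $\alpha'(0)=1$ and $\alpha''=\varepsilon^2\alpha$, two more integrations by parts yield
\[
dd^c\int_0^t\alpha(s)f_{t-s}\,ds\geq\omega_t-\alpha'(t)\omega-\alpha(t)\LL_\xi\omega+(\varepsilon^2-\delta^2)\int_0^t\alpha(s)\,\omega_{t-s}\,ds .
\]
Finally, $\LL_\xi\omega\leq C\omega$, because both forms are automorphic and $M$ is compact.
\end{proof}

The next lemma is the classical combination of the length--area method with Lelong's lower bound for areas. Although $\omega$ is incomplete, the constants are uniform. We write $\DD_r=\{|\zeta|<r\}\subset\CC$.

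\begin{lemma}\label{disc}
There are constants $c,C$, depending only on $\Omega$, such that for every $r>0$ and every holomorphic map $h:\DD_r\to\hat M$ of area $A=\int_{\DD_r}h^*\omega<\infty$:
\begin{enumerate}[\rm (a)]
\item the oscillation of $\sqrt{\psi\circ h}$ on $\DD_{r/2}$ is at most $C\sqrt A$;
\item if $A\leq c\,\psi(h(0))$, then the $\Omega$-diameter of $h(\DD_{r/2})$ is at most $C\sqrt{A/\psi(h(0))}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $h$ is not constant. Let $d$ be the distance defined by $\omega$. The function $\sqrt\psi$ is Lipschitz for $d$, since $|d\sqrt\psi|_\omega=\frac12|\theta|_\Omega$. If $L(\rho)$ is the $\omega$-length of $h|_{\partial\DD_\rho}$, the Cauchy--Schwarz inequality gives $\int_{r/2}^rL(\rho)^2\,d\rho/\rho\leq2\pi A$. Hence for some $\rho\in(r/2,r)$ the curve $\gamma=h(\partial\DD_\rho)$ has length at most $C\sqrt A$.

Since $M$ is compact, each $y\in\hat M$ is the centre of a coordinate unit ball on which $\omega/\psi(y)$ is equivalent to the Euclidean metric, with constants independent of $y$. Let $y\in h(\DD_\rho)\setminus\gamma$. The concentric ball of radius $\sigma=c\min\{1,d(y,\gamma)/\sqrt{\psi(y)}\}$ misses $\gamma$, so $h|_{\DD_\rho}$ is proper over it. By Lelong's inequality, the part of $h(\DD_\rho)$ in this ball has Euclidean area at least $\pi\sigma^2$. Therefore
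\[
A\geq c\min\{\psi(y),\,d(y,\gamma)^2\}.
\]
So $\overline\DD_\rho$ is the union of the closed sets $P=\{d(h,\gamma)\leq C\sqrt A\}$ and $Q=\{\psi\circ h\leq CA\}$. On each of them, $\sqrt{\psi\circ h}$ oscillates by at most $C\sqrt A$. As $\overline\DD_\rho$ is connected, (a) holds on all of $\overline\DD_\rho$.

If $A/\psi(h(0))$ is small enough, it follows that $Q$ is empty. Then every point of $h(\DD_\rho)$ is joined to $h(0)$ by a path of $\omega$-length at most $C\sqrt A$. Along such a path $\psi\geq\psi(h(0))/4$, and (b) follows.
\end{proof}

\section{Limits of the flow}

Since $Y_x$ may be singular, we work in the following setting. Let $Y$ be a compact connected complex manifold with a holomorphic action of $\CC$, still denoted $\Phi_z$, and let $j:Y\to M$ be an equivariant holomorphic map. We pull back $\psi$, $\omega$, $f$ to the cover $\hat Y=Y\times_M\hat M$ and keep their names. Put
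\[
N(t)=\max_Y\frac{\psi_t}{\psi},\qquad a=\lim_{t\to+\infty}\frac{\log N(t)}t .
\]
The limit exists because $N(t+s)\leq N(t)N(s)$. We have $|\log(\psi_t/\psi)|\leq\log\max\{N(t),N(-t)\}$ on $Y$. Hence, by \eqref{cocycle}, \textit{if $j(Y)$ contains a vertical point, then $a>0$ after possibly replacing $\xi$ by $-\xi$.}

Fix finitely many charts of $Y$, each defined near the closed ball of radius $3$, whose open unit balls cover $Y$. Lift each of them to $\hat Y$. A \textit{standard disc} is a map $\iota(\zeta)=y+\zeta v$, $|\zeta|\leq1$, in one of these charts, with $|y|<1$ and $|v|=1$.

\begin{lemma}\label{limit}
Let $t_k\to+\infty$. Suppose that, for all $k$, all standard discs $\iota$ and all $r\in(0,1)$,
\begin{equation}\label{area}
\int_{\DD_r}\iota^*\omega_{t_k}\leq\frac{C\,N(t_k)}{\log(1/r)} .
\end{equation}
Then, along a subsequence:
\begin{enumerate}[\rm (a)]
\item $p_k=\psi_{t_k}/(N(t_k)\psi)$ converges uniformly to a continuous function $p$ on $Y$ with $\max p=1$, and $K=\{p=0\}$ is invariant;
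\item $j\circ\Phi_{t_k}$ converges locally uniformly on $Y\setminus K$ to an equivariant holomorphic map $G:Y\setminus K\to M$;
\item $p$ is locally constant on $\{G=j\}$, and for each $\lambda>0$ the set $Z_\lambda=\{p=\lambda,\ G=j\}$ is a closed analytic subset of $Y$.
\end{enumerate}
\end{lemma}

We call $(p,G)$ a \textit{limit} of the sequence, and $K$ its \textit{kernel}. Neither these objects nor condition \eqref{area} depend on the choice of the automorphic \Ka\ form.

\begin{proof}
We apply Lemma~\ref{disc} to the discs $j\circ\Phi_{t_k}\circ\iota|_{\DD_r}$ in $\hat M$. By part (a) of that lemma and \eqref{area}, the functions $p_k$ are equicontinuous. They satisfy $\max p_k=1$, so a subsequence converges uniformly. For fixed $z$ we have $\psi_z\leq C\psi$, hence $\psi_{t_k}\circ\Phi_z\leq C\psi_{t_k}$. This shows that $K$ is invariant.

If $p(y)>0$, part (b) of Lemma~\ref{disc} applies to the standard discs centred at $y$, for all small $r$ and large $k$. So the maps $j\circ\Phi_{t_k}$ are equicontinuous at $y$, and Ascoli's theorem gives (b).

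We have $d\log p_k=j^*\theta-(j\circ\Phi_{t_k})^*\theta$. Holomorphic maps converge together with their derivatives, so $d\log p=j^*\theta-G^*\theta$ on $Y\setminus K$. If $G(y)=j(y)$ and $\theta=d\phi$ near $j(y)$, then $\log p-\phi\circ j+\phi\circ G$ is constant near $y$. Thus $p$ is locally constant on the analytic set $\{G=j\}$, and $Z_\lambda$ is open in this set. It is also compact, which proves (c).
\end{proof}

\begin{definition}
Let $b>0$. A sequence $t_k\to+\infty$ is \textit{$b$-dominant} if, for some constant $C_0$,
\[
N(t_k-s)\leq C_0\,\e^{-bs}N(t_k)\qquad\text{for all $k$ and all } 0\leq s\leq t_k .
\]
\end{definition}

The following proposition is the main step of the paper.

\begin{proposition}\label{key}
A $b$-dominant sequence satisfies \eqref{area}. If $(p,G)$ is a limit of it, then
\begin{equation}\label{lower}
\psi_t\geq C_0^{-1}\e^{bt}p\,\psi\qquad\text{for all } t\geq0,
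\end{equation}
and the kernel $K$ is contained in a proper analytic subset of $Y$.
\end{proposition}

\begin{proof}
Choose $\omega$ as in Lemma~\ref{ode}, with $\varepsilon=b/2$. Given a holomorphic disc $\iota$ in $\hat Y$, defined near $\overline\DD_1$, and a function $u$, let $\bar u(r)$ be the mean of $u\circ\iota$ on $\partial\DD_r$. For smooth $u$, Jensen's formula reads
\begin{equation}\label{jensen}
2\pi\big(\bar u(R)-\bar u(r)\big)=\int_r^R\frac{d\rho}\rho\int_{\DD_\rho}\iota^*dd^cu .
\end{equation}

\textit{Step 1: bounded potentials.} Put
\[
V^k=\frac1{N(t_k)}\int_0^{t_k}\alpha(s)f_{t_k-s}\,ds .
\]
Since $f\leq C\psi$, dominance gives $f_{t_k-s}\leq C\e^{-bs}N(t_k)\psi$ on $\hat Y$. Hence $0\leq V^k\leq C\psi$. Dominance with $s=t_k$ shows that $\e^{\varepsilon t_k}/N(t_k)\to0$. So \eqref{main} becomes
\begin{equation}\label{Vk}
dd^cV^k+\eta_k\omega\geq\frac1{N(t_k)}\Big(\omega_{t_k}+c\int_0^{t_k}\alpha(s)\,\omega_{t_k-s}\,ds\Big),\qquad \eta_k\to0 .
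\end{equation}
For a standard disc, \eqref{jensen} with $R=1$ now gives
\[
\frac{\log(1/r)}{N(t_k)}\int_{\DD_r}\iota^*\omega_{t_k}\leq2\pi\,\overline{V^k}(1)+\eta_k\int_0^1\frac{d\rho}\rho\int_{\DD_\rho}\iota^*\omega\leq C,
\]
which is \eqref{area}. Pass to a subsequence with limit $(p,G)$, and put $q=p\psi$. Then $q_t=\lim\psi_{t_k+t}/N(t_k)$, so that
\begin{equation}\label{decay}
q_{-t}\leq C_0\,\e^{-bt}\psi\qquad\text{for } t\geq0 .
\end{equation}
Composing with $\Phi_t$ gives \eqref{lower}.

\textit{Step 2: a psh function.} The functions $f_{t_k}/N(t_k)$ converge locally uniformly to the function $F$ equal to $q\cdot|\xi|^2_\Omega\circ G$ off $K$ and to $0$ over $K$. By dominated convergence, $V^k$ converges locally uniformly to
\[
V=\int_0^\infty\alpha(s)F_{-s}\,ds .
\]
This function is continuous, non-negative and automorphic, and it is psh by \eqref{Vk}.

Off $K$ we have $q_t=q\cdot(\psi_t/\psi)\circ G$. If $\xi$ vanished at $G(y)$, then $q_t(y)$ would be a positive constant, contradicting \eqref{decay}. So $F>0$ off $K$, and $V\not\equiv0$. Moreover, $\alpha(s-1)\leq\e^{-\varepsilon}\alpha(s)$ for $s\geq1$, whence
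\begin{equation}\label{shift}
V_{-1}\leq\e^{-\varepsilon}V .
\end{equation}

\textit{Step 3: H\"older decay along $K$.} We use a hole-filling argument. Let $\iota$ be any holomorphic disc whose centre $y=\iota(0)$ lies over $K$, and let $r\leq1/2$. By Lemma~\ref{disc}(a),
\[
\sup_{\DD_{r/2}}\psi_{t_k-s}\circ\iota\leq2\,\psi_{t_k-s}(y)+C\int_{\DD_r}\iota^*\omega_{t_k-s}.
\]
Multiply by $\alpha(s)/N(t_k)$ and integrate over $[0,t_k]$. Using $f\leq C\psi$ and \eqref{Vk}, we get
\[
\overline{V^k}(r/2)\leq C\int_0^{t_k}\alpha(s)\frac{\psi_{t_k-s}(y)}{N(t_k)}\,ds+C\int_{\DD_r}\iota^*(dd^cV^k+\eta_k\omega).
\]
The first integral tends to $\int_0^\infty\alpha(s)q_{-s}(y)\,ds$, which is zero because $K$ is invariant. The form in the second integral is non-negative. By \eqref{jensen}, this integral is therefore at most $\frac{2\pi}{\log2}\big(\overline{V^k}(2r)-\overline{V^k}(r)\big)+o(1)$. Since $\bar V$ is non-decreasing, we obtain in the limit
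\[
\bar V(r/2)\leq C\big(\bar V(2r)-\bar V(r/2)\big),
\]
where $C$ depends neither on $r$ nor on $\iota$. Define $\beta>0$ by $4^{-\beta}=C/(C+1)$. Then $\bar V(\rho/4)\leq4^{-\beta}\bar V(\rho)$ for all $\rho\leq1$. We iterate this and use the Poisson estimate $V(\iota(\zeta))\leq3\bar V(2|\zeta|)$. It follows that $u=V$ satisfies
\begin{equation}\label{holder}
u(\iota(\zeta))\leq C|\zeta|^\beta\,\bar u(1)\qquad\text{for $|\zeta|\leq1/2$ and every disc $\iota$ centred over $K$.}
\end{equation}

\textit{Step 4: an eigenfunction of the complex flow.} For an automorphic function $u$, let $\|u\|$ be the $L^1$ norm of $u/\psi$ with respect to a fixed volume form on $Y$. Let $\mathcal C$ be the closed convex cone generated by the functions $V_z$, $z\in\CC$. It consists of non-negative automorphic psh functions, and $\CC$ acts on it continuously. By \eqref{shift}, every $u\in\mathcal C$ satisfies $u_{-1}\leq\e^{-\varepsilon}u$.

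As $K$ is invariant and \eqref{holder} is linear in $u$, all non-negative combinations of the $V_z$ satisfy \eqref{holder} with the same constant. On standard discs, $\bar u(1)\leq C\|u\|$ by the sub-mean value inequality. Hence, in our charts,
\begin{equation}\label{holder2}
u(y')\leq C\,\|u\|\,|y'-y|^\beta\qquad\text{for } y\in K,\ |y|<1,\ |y'-y|<1/2 .
\end{equation}
This passes to $L^1$ limits almost everywhere, and then everywhere by the sub-mean value inequality. So \eqref{holder2} holds for all $u\in\mathcal C$.

We now argue as in the Krein--Rutman theorem. The set $\{u\in\mathcal C:\|u\|=1\}$ is convex, and it is compact because $L^1_{\rm loc}$-bounded families of psh functions are relatively compact. Schauder's theorem, applied to $u\mapsto u_1/\|u_1\|$, gives a real number $\mu$ for which the subcone $\{u\in\mathcal C:u_1=\e^\mu u\}$ is non-zero. Necessarily $\mu\geq\varepsilon$. This subcone is closed and invariant. Applying Schauder's theorem in it to $u\mapsto u_i/\|u_i\|$, we find a non-zero element $u$ which also satisfies $u_i=\e^\nu u$, with $\nu\in\RR$. Set
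\[
U=\int_0^1\!\!\int_0^1\e^{-\mu t-\nu s}\,u_{t+is}\,dt\,ds\ \in\ \mathcal C\setminus\{0\}.
\]
The integrand is $1$-periodic in $t$ and in $s$. So $U_z=|\e^{\kappa z}|\,U$ for all $z\in\CC$, where $\kappa=\mu-i\nu\neq0$.

\textit{Step 5: conclusion.} For any local holomorphic function $g$ on $\hat Y$, the function $|\e^g|U$ is the composition of $U$ with the holomorphic map $y\mapsto\Phi_{g(y)/\kappa}(y)$, so it is psh. By the standard criterion for logarithmic subharmonicity, $\log U$ is psh. It is not identically $-\infty$ on any component of $\hat Y$, since each component covers $Y$. By \eqref{holder2}, its Lelong number is at least $\beta$ at every point over $K$. By Siu's theorem \cite{siu}, the points where the Lelong number is at least $\beta$ form a nowhere dense analytic subset of $\hat Y$. The deck group changes $\log U$ by constants, so this subset descends to $Y$.
\end{proof}

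The return times of a recurrent point need not be dominant a priori. The next lemma settles this point.

\begin{lemma}\label{nodip}
Suppose that $a>0$ and that the recurrent points are Zariski dense in $Y$. Put $b=a/3$. Then every sequence $s_k\to+\infty$ has a $b$-dominant subsequence.
\end{lemma}

\begin{proof}
Let $t_k$ maximize $\e^{-bt}N(t)$ on $[0,s_k]$. This function tends to infinity, so $t_k\to+\infty$, and $(t_k)$ is $b$-dominant with $C_0=1$. If $s_k-t_k$ is bounded along a subsequence, then $N(t_k)\leq N(t_k-s_k)N(s_k)\leq CN(s_k)$, and this subsequence of $(s_k)$ is $b$-dominant.

Suppose instead that $s_k-t_k\to\infty$, and let $(p,G)$ be a limit of $(t_k)$. For fixed $t\geq0$ and large $k$ we have $N(t_k+t)\leq\e^{bt}N(t_k)$. In the limit,
\[
(p\circ\Phi_t)\,\psi_t\leq\e^{bt}\psi .
\]
Since $2b<a$, maximizing $\e^{-2bt}N(t)$ on $[0,s_k]$ gives a $2b$-dominant sequence with $C_0=1$. If $(p',G')$ is a limit of it, then $\psi_t\geq\e^{2bt}p'\psi$ by \eqref{lower}. Hence
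\[
(p\circ\Phi_t)\,p'\leq\e^{-bt}\qquad\text{for all } t\geq0 .
\]
It follows that $pp'$ vanishes at every recurrent point, whether it returns in positive or in negative time. By Proposition~\ref{key}, the zero set of $pp'$ is not Zariski dense, a contradiction.
\end{proof}

\section{Recurrence and torus actions}

We will use the following classical fact. The automorphism group of a compact reduced complex space is a Lie group for the compact-open topology \cite[\S2.3]{ak}. A one-parameter subgroup of a Lie group is either a closed embedding of $\RR$ or relatively compact \cite[Theorem 9.1]{hr}. So \textit{if $\Phi_{s_k}\to\id$ uniformly on such a space, with $s_k\to\infty$, then the closure of the real flow is a compact torus.}

\begin{proof}[\textbf{Proof of Theorem~\ref{thC}}]
The set $Y_x$ is preserved by the real flow, hence by the complex flow, by the identity principle. Its irreducible components and its singular locus are invariant as well. Since no smaller analytic set contains the orbit of $x$, the set $Y_x$ is irreducible and $x$ is a smooth point of it.

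Let $j:Y\to Y_x\subset M$ be the canonical resolution of singularities \cite{wl}. It is an isomorphism over the smooth locus, and its centres are invariant under automorphisms, so the action of $\CC$ lifts to $Y$. The point $y=j^{-1}(x)$ is recurrent. Its orbit is Zariski dense in $Y$, because $j$ maps proper analytic subsets to proper analytic subsets. We may assume that $a>0$.

The orbit of $y$ consists of recurrent points, so Lemma~\ref{nodip} applies. There are $s_k\to+\infty$ and $y_k\to y$ with $\Phi_{s_k}(y_k)\to y$: we take $y_k=y$ or $y_k=\Phi_{-s_k}(y)$, according to the sign of the return times. Pass to a dominant subsequence of $(s_k)$ with a limit $(p,G)$. Its kernel is invariant and, by Proposition~\ref{key}, not Zariski dense. So it does not contain $y$, and
\[
G(y)=\lim j(\Phi_{s_k}(y_k))=j(y).
\]
By equivariance, $G=j$ on the orbit of $y$. This orbit is connected, so by Lemma~\ref{limit}(c) it lies in the analytic set $Z_{p(y)}$. Hence $Z_{p(y)}=Y$, that is, $p\equiv1$ and $G=j$. Therefore $\Phi_{s_k}\to\id$ uniformly on $Y_x$, which gives the torus. Finally, \eqref{lower} with $p\equiv1$ and \eqref{cocycle} show that all points of $Y_x$ are vertical.
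\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thB}}]
We take $Y=M$ and $j=\id$, and we may assume that $a>0$.

(i)$\Rightarrow$(ii). Dominant sequences exist by Lemma~\ref{nodip}. By Proposition~\ref{key}, all points outside some proper analytic subset are therefore vertical. So we can choose a Zariski dense sequence $(x_m)$ of points which are both recurrent and vertical.

By Theorem~\ref{thC}, the flow on $Y_{x_m}$ is a one-parameter subgroup $g^m_t$ of a compact torus $\TT_m$. Lift the map $v\mapsto\exp(v)x_m$ from the Lie algebra of $\TT_m$ to $\hat M$. The pull-back of $\log\psi$ is continuous and changes by constants under the translations of the lattice. So it is the sum of a linear function and a periodic one. Hence there are $a_m\in\RR$ and a continuous function $\phi_m$ on $\TT_m$, vanishing at the identity, with
\[
\log\frac{\psi_t}{\psi}(x_m)=a_mt+\phi_m(g_t^m).
\]

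The group $\prod_m\TT_m$ is compact and metrizable, so there is a sequence $s_k\to+\infty$ with $g^m_{s_k}\to\id$ for every $m$. By Lemma~\ref{nodip}, we may assume that it is dominant and has a limit $(p,G)$, with kernel $K$. The points $x_m\notin K$ are still Zariski dense, by Proposition~\ref{key}. They satisfy
\[
G(x_m)=x_m,\qquad p(x_m)=\lim_{k\to\infty}\frac{\e^{a_ms_k}}{N(s_k)} .
\]
These limits are finite and non-zero. So $a_m$ is the same for all these points, and hence so is $p(x_m)=:\lambda$. The analytic set $Z_\lambda$ contains them all, so $Z_\lambda=M$. Thus $\Phi_{s_k}\to\id$ uniformly, and (ii) follows.

(ii)$\Rightarrow$(iii). The average of $\theta$ over the torus lies in $\tau$ and satisfies $d(\theta(\xi))=\LL_\xi\theta=0$.

(iii)$\Rightarrow$(i). With this choice of $\theta$ we have $\psi_t=\e^{at}\psi$. So every sequence tending to $+\infty$ is $a$-dominant, and all its limits have $p\equiv1$. By Lemma~\ref{limit}, the family $\{\Phi_t\}_{t\geq0}$ is equicontinuous on $M$. Choose $t_k$ with $t_{k+1}-t_k\to\infty$ and $\Phi_{t_k}\to G$ uniformly. By equicontinuity, $\Phi_{t_{k+1}-t_k}(G(y))\to G(y)$ for all $y$. The map $G$ is onto, being a uniform limit of surjections of a compact space. So every point is recurrent.
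\end{proof}

\section{Existence of Vaisman metrics}

Once a torus has been found, the metric is obtained by Istrati's argument, which we recall for completeness.

\begin{lemma}[\cite{is}, see also \cite{ko}]\label{torus}
Let $\tau$ be a Lee class. If $\xi\neq0$ and $J\xi$ lie in the Lie algebra of a compact torus $\TT\subset\Aut(M,J)$, then condition {\rm(1)} of Theorem~\ref{thA} holds.
\end{lemma}

\begin{proof}
Average first $\theta$, and then an LCK form with this Lee form. We may thus assume that $\theta$ and $\Omega$ are $\TT$-invariant. Then $\theta$ restricts to a linear form on $\RR\xi+\RR J\xi$. Choose $B\neq0$ in this plane with $\theta(JB)=0$, and let $f=\omega(B,JB)$. We have $\LL_{JB}\omega=0$ and $\LL_B\omega=-\theta(B)\omega$, so
\[
df=\LL_{JB}\iota_B\omega-\iota_{JB}\LL_B\omega=\theta(B)\,\iota_{JB}\omega .
\]
As $\tau\neq0$, the non-zero automorphic function $f$ is not constant. Hence $\theta(B)\neq0$, and we normalize $\theta(B)=1$. Then $f>0$, and $\Omega'=\omega/f$ is LCK with Lee form $\theta'=-d\log f\in\tau$. The formula above reads $\iota_{JB}\Omega'=-\theta'$, so $B$ is the Lee field of $\Omega'$. It is holomorphic and preserves $\Omega'$, so it is Killing. Since $\theta'$ is closed, it is parallel.
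\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thA}}]
For a Vaisman metric, $B$ and $JB$ are Killing, $\theta(B)$ is a positive constant and $\theta(JB)=0$. So (1) implies (2) and (3).

For the converses, it suffices to find a basis of $\RR\xi+\RR J\xi$ whose two flows are relatively compact. Their closures are then commuting tori, and Lemma~\ref{torus} applies to the product. Under (3), we take a basis on whose elements $\theta$ is non-zero, and use Theorem~\ref{thB}.

Assume (2). Replacing $\xi$ by $J\xi$ if necessary, we may suppose that $\xi$ is vertical. By Theorem~\ref{thB}, the closure of its flow is a torus $\TT$, and we can choose $\theta$ so that $\theta(\xi)$ is a constant, necessarily non-zero. For large $\lambda>0$, the field $\xi'=J\xi+\lambda\xi$ is vertical, as $\theta(\xi')$ has no zero. By Theorem~\ref{thB}, it remains to show that a point $x$ which is recurrent for $J\xi$ is recurrent for $\xi'$.

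This is the usual argument for compact group extensions. Suppose that $x$ returns in positive time; the other case is the same. Let $S\subset\TT$ be the set of limits of $\Phi_{\lambda s_k}$ along sequences $s_k\to+\infty$ with $\Phi_{is_k}(x)\to x$. It is non-empty, and a diagonal argument shows that it is closed and stable under products. A non-empty closed subsemigroup of a compact group contains the identity. So $\Phi_{\lambda s_k}\Phi_{is_k}(x)\to x$ for a suitable sequence, as required.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{corE}}]
Let $Y\subset M$ be minimal among the invariant closed analytic subsets which contain a vertical point of the field $\xi$. Time averages along the orbit of such a point accumulate at a $\Phi_t$-invariant probability measure on $Y$ for which $\theta(\xi)$ has non-zero integral. Some ergodic component has the same property. By the theorems of Birkhoff and Poincar\'e, $Y$ contains a point $x$ which is vertical and recurrent. By minimality $Y=Y_x$, so all points of $Y$ are vertical, by Theorem~\ref{thC}.

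Consequently $Y$ has no proper non-empty invariant analytic subset. In particular, it is smooth and connected. Also $\tau|_Y\neq0$, and $\xi$ has no zero on $Y$. The recurrent points of $\xi$ in $Y$ form a non-empty invariant set, which is therefore Zariski dense, and the same holds for $J\xi$. If $\dim Y\geq2$, Theorem~\ref{thA} shows that the complex orbits in $Y$ are the leaves of the canonical foliation of a Vaisman metric. By Tsukada's theorem \cite{ts}, one of these leaves is compact, a contradiction. So $Y$ is a curve with a nowhere vanishing holomorphic vector field, that is, an elliptic curve forming a single orbit.
\end{proof}

For exact metrics and volume preserving fields, verticality need not be assumed.

\begin{proposition}\label{exact}
Let $\xi\neq0$ be real holomorphic, and suppose that each of $\xi$, $J\xi$ preserves a probability measure of full support. If $(M,J)$ has an exact LCK metric, then it has a Vaisman metric.
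\end{proposition}

\begin{proof}
Take $Y=M$. We have $\omega=d\eta$ with $\eta$ automorphic, so $|\eta|_\omega\leq C\sqrt\psi$. For a standard disc $\iota$ and $t\in\RR$, put $A(r)=N(t)^{-1}\int_{\DD_r}\iota^*\omega_t$. As $\psi_t\circ\iota\leq CN(t)$, Stokes' formula and the Cauchy--Schwarz inequality give $A(r)^2\leq CrA'(r)$. Integrating from $r$ to $1$, we get $A(r)\leq C/\log(1/r)$. So \eqref{area} holds for every sequence.

Poincar\'e's theorem for the product measure on $M^\NN$ gives a dense sequence $(x_m)$ and times $s_k\to+\infty$ with $\Phi_{s_k}(x_m)\to x_m$ for all $m$. A limit $(p,G)$ of $(s_k)$ then has $G=\id$ on $M\setminus K$. By Lemma~\ref{limit}(c), the non-empty set $\{p=1\}$ is open and closed. Hence $\Phi_{s_k}\to\id$ uniformly, and the flow of $\xi$ is relatively compact. The same holds for $J\xi$, and Lemma~\ref{torus} applies.
\end{proof}

\section{Existence of LCK metrics with positive potential}

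Besides Theorem~\ref{thC}, we use Yomdin's inequality \cite{yo}: if $g$ is a $C^\infty$ diffeomorphism of a compact Riemannian manifold and $S$ is a compact smooth submanifold, then $\limsup_k\frac1k\log\operatorname{vol}(g^k(S))$ is at most the topological entropy of $g$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thD}}]
We may assume that $\theta(\xi)\leq-b<0$. Then all points are vertical, and $\psi_{-t}\leq\e^{-bt}\psi$ for $t\geq0$.

Every ergodic measure of $\Phi_{-1}$ is carried by the orbit closure of a recurrent point. By Theorem~\ref{thC}, it is carried by an orbit of a compact torus, on which $\Phi_{-1}$ acts by a translation. So it has zero entropy. By the variational principle, $\Phi_{-1}$ has zero topological entropy, and so has $\id\times\Phi_{-1}$ on $M\times M$. We apply Yomdin's inequality to the diagonal. The graph of $\Phi_{-k}$ has volume $\frac1{n!}\int_M(\Omega+\Phi_{-k}^*\Omega)^n$, so $\int_M\Phi_{-t}^*\Omega\wedge\Omega^{n-1}$ grows subexponentially. Since $\omega_{-t}=\psi_{-t}\Phi_{-t}^*\Omega$, we obtain
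\begin{equation}\label{mass}
\int_M\psi^{-1}\omega_{-t}\wedge\Omega^{n-1}\leq C\e^{-bt/2},\qquad t\geq0 .
\end{equation}

Choose $\omega$ as in Lemma~\ref{ode} with $\varepsilon=b/4$, and pull back \eqref{main} by $\Phi_{-t}$:
\[
dd^c\int_0^t\alpha(s)f_{-s}\,ds\geq\omega-C\e^{\varepsilon t}\omega_{-t}.
\]
By \eqref{mass}, the last term tends to zero as a current. As $f_{-s}\leq C\e^{-bs}\psi$, the integral converges locally uniformly to a continuous automorphic function $V$. It is positive because $\xi$ has no zero, and $dd^cV\geq\omega$.

It remains to smooth $V$. We use Richberg's method \cite{ri} with a homogeneous regularized maximum. Put $v=V/\psi$. Cover $M$ by finitely many balls $B_l$, each relatively compact in a chart, and choose cut-off functions $\chi_l\in C^\infty_c(B_l,[0,1])$ such that the interiors of the sets $\{\chi_l=1\}$ cover $M$. Fix a small $\sigma>0$. On a lift of $B_l$, add $\sigma\chi_l\psi$ to a sufficiently fine mollification of $V$. We get smooth positive functions $v_l$ on $B_l$ such that $\psi v_l$ is strictly psh and $|v_l-v-\sigma\chi_l|\leq\sigma/4$. Let $\varrho$ be a smooth probability density supported close to $1$, and set
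\[
\tilde v(x)=\int\max_l\big(h_lv_l(x)\big)\prod_l\varrho(h_l)\,dh_l ,
\]
where $l$ runs over the indices with $x\in B_l$. Near $\partial B_l$, some other $v_{l'}$ exceeds $v_l$ by at least $\sigma/2$, so the index $l$ does not contribute there. The integral is a smooth, convex, non-decreasing function of the positive variables $v_l$, homogeneous of degree one. Hence $\tilde v$ is smooth and positive, and $\psi\tilde v$ is strictly psh. The required metric is $\psi^{-1}dd^c(\psi\tilde v)=d_\theta d_\theta^c\tilde v$.
\end{proof}

\section{Examples}\label{secEx}

The two families of surfaces examined in \cite{is} show that the hypotheses of Theorem~\ref{thA} are needed.

\begin{example}(\textbf{Non-diagonal Hopf surfaces})
Let $M$ be the quotient of $\CC^2\setminus\{0\}$ by the group generated by $\exp(E)$, where $E=\left(\begin{smallmatrix}-1&0\\1&-1\end{smallmatrix}\right)$. It has LCK metrics but no Vaisman metric \cite{be}. Let $\xi$ generate the flow $\exp(tE)$. All its orbits are closed and generate $\pi_1(M)$, so all points are recurrent and vertical. Every point of the elliptic curve $\{z_1=0\}$ is recurrent for $J\xi$.

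So in (2) the condition on $J\xi$ cannot be dropped, and it is not enough that its recurrent points contain a hypersurface. Averaging $\theta$ over the circle shows that in (3) it is not enough that $\theta(\xi)$ be a non-zero constant. It also shows that the metric in Theorem~\ref{thD} cannot always be chosen Vaisman.
\end{example}

\begin{example}(\textbf{Inoue surfaces of type $S^+$})
These are quotients of $\{\operatorname{Im}w>0\}\times\CC$ by groups of maps $(w,z)\mapsto(\lambda w+\lambda',\,z+\mu w+\mu')$ with $\lambda>0$ and $\lambda'\in\RR$. Those with real parameter have an LCK metric with Lee form $\theta=d\log\operatorname{Im}w$ \cite{tr}, and they have no exact LCK metric \cite{ot}. The translations in $z$ descend to a complex flow, which preserves the volume form
\[
(\operatorname{Im}w)^{-2}\,i\,dw\wedge d\bar w\wedge i\,dz\wedge d\bar z .
\]
So the recurrent points of $\xi=\partial/\partial\operatorname{Re}z$ and those of $J\xi$ are dense. Here $\theta(\xi)=\theta(J\xi)=0$. Thus verticality cannot be removed from (2), nor the non-vanishing from (3).
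\end{example}

Suppose that $(M,J)$ has an LCK metric but no Vaisman metric, and that a non-trivial complex flow preserves a volume form. By Theorem~\ref{thA} and Proposition~\ref{exact}, no real one-parameter subgroup of this flow is vertical for any Lee class, and no LCK metric on $M$ is exact. Our method gives no further information in this case.

\begin{question}
Is such a manifold always an Inoue surface of type $S^+$?
\end{question}

\end{document}
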